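\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\bS}{\mathbb S}
\newcommand{\ot}{\otimes}\newcommand{\sP}{\mathsf P}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\fH}{\mathfrak H}\newcommand{\fh}{\mathfrak h}\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\FM}{\mathsf{FM}}\newcommand{\GC}{\mathsf{GC}}\newcommand{\Def}{\mathsf{Def}}
\newcommand{\End}{\mathcal{E}nd}\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Conf}{\mathrm{Conf}}\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title{Formality and quantization of multi-oriented Lie bialgebras in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

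\begin{abstract}
Merkulov introduced multi-oriented props as the classical side of a conjectural deformation quantization theory in dimensions $d\geq 4$. We construct this theory. Its quantum objects are algebras over the little $(d-1)$-disks operad equipped with $d-3$ pairs of one-sided ideals. For every $d\geq 3$ we prove a formality theorem which identifies such deformations of a symmetric algebra with $(d-2)$-oriented homotopy Lie bialgebras, by universal formulae having no wheels in any direction.

We also classify the universal quantizations. They form a torsor over the $d$-dimensional graph complex incarnation of the Grothendieck--Teichm\"uller group. The key step is the formality of the Fulton--MacPherson operad of $\C\times\R^{d-3}$, filtered by the order of the points along the real directions.
\end{abstract}
\maketitle

{\Large\section{\bf Introduction}}

\subsection{What is quantized in dimension $d\geq 4$?}
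Kontsevich's quantization of Poisson structures \cite{Ko1} belongs to dimension $d=2$, and the Etingof--Kazhdan quantization of Lie bialgebras \cite{EK} to dimension $d=3$. In both cases the universal formality maps form a torsor over the Grothendieck--Teichm\"uller group $GRT_1$ \cite{Do,W1,MW2}. If one simply raises the dimension, this group is lost. Shifted Poisson structures can still be quantized \cite{CPTVV,CW}, but the graph complex governing the choices has no degree zero cohomology beyond one loop.

\v Zivkovi\'c \cite{Z} found that $\grt_1$ reappears in dimension $d$ when every edge carries $d-2$ directions, none of which has a wheel. Merkulov \cite{Me} introduced the props on which these graph complexes act. He predicted a quantization theory in each dimension $d\geq4$, for vector spaces with branes, in which $GRT_1$ again classifies the choices. His paper provides the classical objects. To our knowledge, neither the quantum objects nor the theorems have appeared since. We provide both.

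\subsection{From one-sided ideals to little disks with branes}
Put $k=d-3$ and $n=d-1$. A graded vector space with $k$ branes is a direct sum $V=\bigoplus_{\epsilon\in\{\pm\}^k}V_\epsilon$, and its branes are $W_i^\pm=\bigoplus_{\epsilon_i=\pm}V_\epsilon$. Let $A=\odot^{\geq1}V$, and let $I_i^\pm\subset A$ be the ideal generated by $W_i^\pm$. A $(k+1)$-oriented homotopy Lie bialgebra structure on $V$ is a homotopy $n$-Poisson structure on $A$ whose brackets are all tangent to these ideals: $\pi(I_i^\pm,\ldots,I_i^\pm)\subset I_i^\pm$.

In ordinary quantization a coisotropic ideal should become a one-sided ideal. An $E_n$-algebra has operations indexed by configurations in $\R^n=\C\times\R^k$, so it has two sides in each of the $k$ real directions. We call it an {\em $E_n$-algebra with branes} if an operation takes values in $I_i^+$ whenever an argument from $I_i^+$ sits at a highest point in the $i$-th direction, and likewise for $I_i^-$ and lowest points. The quotient by ideals in $j$ different directions is then an $E_{n-j}$-algebra. For example, when $d=4$ we get an $E_3$-algebra $A$ together with two $E_2$-algebras $A/I^\pm$.

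\subsection{Main theorems}
Let $\fh_V$ be the Lie algebra controlling the classical structures on $V$. Let $\Def(\End_A)$ be the dg Lie algebra controlling deformations of $A$ as an $E_n$-algebra with branes. These, and universal quantizations, are defined in \S 2.

\subsubsection{\bf Theorem (formality)}\label{thmA}
{\em Universal quantizations exist in every dimension $d\geq3$. Each of them gives, for every graded vector space $V$ with $d-3$ branes, an $L_\infty$ quasi-isomorphism
$$\fh_V\longrightarrow \Def(\End_A)$$
whose Taylor coefficients are sums over $(d-2)$-oriented graphs, with coefficients independent of $V$. In particular, gauge classes of formal $(d-2)$-oriented homotopy Lie bialgebra structures on $V$ correspond bijectively to gauge classes of formal deformations of $A$ as an $E_{d-1}$-algebra with branes.}

\subsubsection{\bf Theorem (classification)}\label{thmB}
{\em For every $d\geq3$ the group $\exp H^0\big(\GC_d^{(d-2)\text{-or}}\big)$ acts freely and transitively on the set of homotopy classes of universal quantizations in dimension $d$.}

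\smallskip

This group is the $d$-dimensional incarnation of $GRT_1$ in \cite{Me}. By \cite{W1,W2,Z} its Lie algebra is isomorphic to $\grt_1$ as a graded vector space, loop order corresponding to weight. So in every dimension the universal quantizations have exactly the same parameters as Drinfeld associators. The isomorphism is stated in \cite{Me} for Lie algebras; we do not use this stronger form. We do not construct a preferred bijection with associators for $d\geq4$.

\subsection{Method and earlier work}
We record the order of a configuration along each real direction. This filters the Fulton--MacPherson operad, and the filtered pieces turn out to be complements of complex hyperplane arrangements. Integrating logarithmic forms, we show that the filtered operad is formal. It therefore has a weight grading. A Hochschild--Kostant--Rosenberg theorem with branes then shows that weights exclude every obstruction to quantization. No information about graph cohomology is needed for Theorem \ref{thmA}.

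For $d=3$ there are no branes. Theorem \ref{thmA} is then essentially Tamarkin's form of the Etingof--Kazhdan theorem \cite{Ta}, and Theorem \ref{thmB} is the $E_2$ counterpart of the classification in \cite{MW2}. The closest result with branes is that of Melani and Safronov \cite{MS}, who quantize a single shifted coisotropic structure. It does not treat intersecting branes, multi-oriented formulae or classification.

Formality by logarithmic forms is due to Vaintrob \cite{Va} and Dupont--Panzer--Pym \cite{DPP}, and our regularized integrals follow the idea of the latter authors. Khoroshkin and Lyskov \cite{KL} apply it to graphical configuration spaces with a different composition law. Our filtration is a relative of Berger's \cite{Be}. The use of weights is in the spirit of \cite{Pe,BH}.

\subsection{Structure of the paper}
In \S 2 we define the classical and the quantum objects. In \S 3 we prove the formality of the ordered Fulton--MacPherson operad. In \S 4 we compute the deformation complexes and prove Theorem \ref{thmA}. In \S 5 we prove Theorem \ref{thmB}.

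Throughout, $k\geq0$, $n=k+2$ and $d=n+1$. The ground field is $\C$ and gradings are cohomological. We write $C_*$ for normalized singular chains, and call minus the degree of a chain its {\em dimension}. Operads have no nullary operations.

\bigskip
{\Large\section{\bf Little disks algebras with branes}}

\subsection{Ordered operads}
A {\em $k$-order} on a finite set $S$ is a tuple $\kappa=(<_1,\ldots,<_k)$ of strict partial orders. We write $\kappa\leq\kappa'$ if every relation of $\kappa$ holds in $\kappa'$. A map $f:H\to S$ pulls $\kappa$ back to a $k$-order $f^*\kappa$ on $H$. Given $s\in S$ and a $k$-order $\kappa'$ on $S'$, the {\em substitution} $\kappa\circ_s\kappa'$ orders $S'$ by $\kappa'$, and compares its elements with the other elements of $S$ as $s$ was compared.

Write points of $\R^n$ as $(z,t^1,\ldots,t^k)$ with $z\in\C$, and call $t^i$ the $i$-th {\em height}. Let $C_S$ be the configuration space $\Conf_S(\R^n)$ modulo translations and dilations. Let $\FM(S)$ be its Fulton--MacPherson compactification, a compact semialgebraic manifold with corners \cite{LV}. For $x\in\FM(S)$ let $\theta_{ab}(x)$ be the direction from $a$ to $b$. The {\em type} $\kappa(x)$ is defined by declaring $a<_ib$ when $\theta_{ab}(x)$ has positive $i$-th height. Then $\kappa(x\circ_sy)=\kappa(x)\circ_s\kappa(y)$. Let $\sP(S)$ be the set of all types, and for $\kappa\in\sP(S)$ put
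$$\FM(S,\kappa)=\{x\in\FM(S):\ \kappa(x)\leq\kappa\}.$$
This is a compact semialgebraic set.

An {\em ordered operad} $\cO$ consists of complexes $\cO(S,\kappa)$ for $\kappa\in\sP(S)$, functorial in $\kappa$ and in bijections of $S$, with natural, associative and unital compositions
$$\cO(S,\kappa)\ot\cO(S',\kappa')\longrightarrow\cO(S\circ_sS',\kappa\circ_s\kappa').$$
The main example is $C_*(\FM)$. Ordered operads with $\cO(1)=\C$ are algebras over a coloured operad. So they form a model category, with componentwise quasi-isomorphisms and surjections \cite{Hi}. In a quasi-free ordered operad each tree has a type, the substitution of the types of its generators. The component at $\kappa$ is spanned by the trees of type $\leq\kappa$.

Take a quasi-free resolution $\cE'\to C_*(\FM)$ in non-negative dimensions. Let $\cC$ be its bar construction, with $\cC(1)=\C$, and let $\cE=\Omega\cC$ be the cobar construction. Each $\cC(S)$ is graded by types. Cocompositions preserve the type, and the differential does not increase it. The counit $\cE\to\cE'$ is a quasi-isomorphism on the associated graded by type, so $\cE\to C_*(\FM)$ is again a quasi-free resolution. We make a specific choice of $\cE'$ in \S\ref{weights}; as usual, other choices give equivalent deformation theories.

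\subsection{Deformation complexes}
Let $\cO$ be an ordered operad with zero differential whose structure maps in $\kappa$ are inclusions, and let $\Com\to\cO$ be a morphism. Define
$$\Def(\cO)\subset\prod_{p\geq1}\Hom_{\bS_p}\big(\cC(p),\cO(p)\big)$$
to consist of the maps which send elements of type $\kappa$ into $\cO(p,\kappa)$. It is a dg Lie subalgebra of the convolution algebra. The augmentation $\cE\to C_*(\FM)\to\Com$ gives a Maurer--Cartan element $\mu$. From now on $\Def(\cO)$ carries the twisted differential $\partial=d_\cC+[\mu,-]$.

Let $V$, $A$ and $I^\pm_i$ be as in \S 1.2. Define $\End_A(S,\kappa)$ to consist of the maps $A^{\ot S}\to A$ with the following property for each $i$:
\begin{itemize}
\item if the argument at some $<_i$-maximal element lies in $I_i^+$, then so does the value;
\item if the argument at some $<_i$-minimal element lies in $I_i^-$, then so does the value.
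\end{itemize}
This is an ordered operad containing the commutative product. An {\em $E_n$-algebra structure with branes} is a differential on $A$ preserving the $I_i^\pm$, together with a morphism $\cE\to\End_A$ compatible with it. Its deformations from the commutative structure are controlled by $\Def(\End_A)$.

On the classical side, let
$$\fh_V\subset\prod_{a\geq1}\Hom\big(\odot^a(V[n]),A[n]\big)$$
consist of the maps $\pi$ with $\pi(W_i^\pm,\ldots,W_i^\pm)\subset I_i^\pm$ for all $i$ and both signs. It is a Lie algebra under the Schouten bracket.

\subsection{Multi-oriented graphs}
Our graphs are directed, have input and output legs, and may be disconnected. A component may be a {\em strand}, that is, a single edge running from an input to an output with no vertex. Each edge and leg has a colour $\epsilon\in\{\pm\}^k$. The given direction is called {\em basic}. The $i$-th direction agrees with it if $\epsilon_i=+$, and is opposite to it otherwise.

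A vertex is {\em balanced} if it has an incoming and an outgoing half-edge in each of the $k+1$ directions. We require all vertices to be balanced, and allow no wheels in the basic direction. A graph is {\em multi-oriented} if it has no wheels in any direction. A vertex with $a$ inputs has degree $1+n(1-a)$. It is symmetric in its outputs and transforms by $sgn^{\ot n}$ in its inputs.

These vertices are the generators of Merkulov's prop $\mathcal Holieb_{0,n}^{(k+1)\text{-or}}$, together with the bivalent ones which account for a differential on $V$. The props $\mathcal Holieb_{c,c'}^{(k+1)\text{-or}}$ with $c+c'=n$ differ from it only by a shift of $V$. The condition defining $\fh_V$ says exactly that $\pi$ has only balanced components. So Maurer--Cartan elements of $\fh_V$ are $(k+1)$-oriented homotopy Lie bialgebra structures.

Let $\fH$ be the universal version of $\fh_V$. It consists of formal series of multi-oriented graphs with symmetrized outputs and (skew)symmetrized inputs, the degree of a graph with $a$ inputs being raised by $n(a-1)$. The bracket glues two graphs along one leg. Let $\Theta\in\fH$ be the sum of all corollas, with the usual symmetry factors. The vertex splitting differential $\delta$ of the prop is determined by
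\begin{equation}\label{MC}
\delta\Theta+\tfrac12[\Theta,\Theta]=0 .
\end{equation}

Suppose $\Gamma$ has $v$ vertices, $e$ internal edges, $\iota$ strands and $a$ inputs, and put $\chi=v-e+\iota$. Define the {\em weight} of $\Gamma$ as the sum, over its vertices, of the number of inputs minus one. Counting half-edges gives
\begin{equation}\label{deg}
\mathrm{wt}(\Gamma)=a-\chi,\qquad |\Gamma|_{\fH}=v+n(\chi-1).
\end{equation}
The differential $\delta$ preserves the weight.

\subsection{Universal quantizations}
Let $\cG^{all}(S)$ consist of formal series of graphs with symmetrized outputs, whose set of inputs $H$ is equipped with a surjection $f:H\to S$. Given $\pi\in\fh_V$, such a graph defines a map $A^{\ot S}\to A$: put $\pi$ at the vertices, and feed the factors of the $s$-th argument into the inputs over $s$. Accordingly, $\cG^{all}$ is an operad. The composition $\circ_s$ matches the outputs of the second graph with the inputs of the first over $s$, in all ways. The identity and the commutative product are series of graphs consisting of strands.

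A multi-oriented graph $\Gamma$ defines a $k$-order $\rho_\Gamma$ on $H$. Namely, $h<_ih'$ if some path along the $i$-th direction enters $\Gamma$ through $h$ and leaves through $h'$. This forces $\epsilon_i(h)=+$ and $\epsilon_i(h')=-$. Let $\cG(S,\kappa)\subset\cG^{all}(S)$ be spanned by the multi-oriented graphs with $\rho_\Gamma\leq f^*\kappa$.

\subsubsection{\bf Lemma}\label{lemG}
{\em The spaces $\cG(S,\kappa)$ form an ordered operad. They are stable under substitution of multi-oriented graphs into vertices, and in particular under $\delta$. Evaluation on elements of $\fh_V$ maps $\cG(S,\kappa)$ to $\End_A(S,\kappa)$.}

\begin{proof}
Consider a composition at $s$ and a path along the $i$-th direction. It cannot leave the inner graph and return to it, since this would give $s<_is$. Hence no wheel is created. A path between two inputs stays inside the inner graph, or gives a relation in the outer graph, or gives two relations $a<_is<_ib$. In each case it respects $\kappa\circ_s\kappa'$. After a substitution into a vertex, every path projects to a path of the original graph, so no wheels or new relations appear.

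Now let the argument at a $<_i$-maximal element $s$ be a monomial with a factor from $W_i^+$. Follow this factor along the $i$-th direction. There are no wheels and no sinks, so the path leaves the graph. It cannot leave through an input, as $s$ is maximal. So it leaves through an output with $\epsilon_i=+$, and the value lies in $I_i^+$. The case of $I_i^-$ is symmetric.
\end{proof}

\subsubsection{\bf Definition}
A {\em universal quantization in dimension $d$} is a series $U=U_1+U_2+\cdots$ of degree $1$ in $\Def(\cG)$, where $U_m$ involves graphs with $m$ vertices, such that
\begin{equation}\label{UMC}
\partial U+\delta U+\tfrac12[U,U]=0
\end{equation}
and the $\partial$-cohomology class of $U_1$ is $\Theta$. Here we use the isomorphism $H(\Def(\cG),\partial)\cong\fH$ of Theorem \ref{HKR} below. Two universal quantizations are {\em homotopic} if they are related by a gauge transformation $\exp\lambda$, where $\lambda\in\Def(\cG)^0$ involves only graphs with at least one vertex.

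\smallskip

The graphs in $U$ have no wheels, even after the inputs over each $s$ are joined to a new vertex. So these formulae only use compositions which exist in any multi-oriented prop, including the infinite-dimensional endomorphism props of \cite{Me}.

\bigskip
{\Large\section{\bf Formality of the ordered Fulton--MacPherson operad}}

\subsection{Graphical configuration spaces}
Call $a\neq b$ {\em $\kappa$-incomparable} if they are incomparable in all $k$ orders. Put
$$\Conf_\kappa=\{z\in\C^S:\ z_a\neq z_b\text{ for all $\kappa$-incomparable }a,b\}.$$
By Brieskorn's theorem \cite{Br}, the algebra generated by the forms $\omega_{ab}=d\log(z_a-z_b)$ of $\kappa$-incomparable pairs maps isomorphically onto $H^*(\Conf_\kappa)$. It is a subalgebra of Arnold's algebra $H^*(\Conf_S(\C))$.

In Arnold's cooperad, the cocomposition at $s$ sends $\omega_{ab}$ to $1\ot\omega_{ab}$ if $a,b\in S'$. Otherwise it sends $\omega_{ab}$ to $\omega_{\bar a\bar b}\ot1$, where the bar denotes the image in $S$. It preserves our subalgebras. Hence their duals $\cH(S,\kappa)$ form an ordered operad with zero differential.

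\subsubsection{\bf Theorem}\label{formal}
{\em The ordered operads $C_*(\FM)$ and $\cH$ are connected by a zigzag of quasi-isomorphisms, compatible with the augmentations to $\Com$.}

\smallskip

The proof occupies the next two subsections.

\subsection{The homotopy type of the filtered pieces}
Put $\|(z,t)\|=\max(|z|,|t^1|,\ldots,|t^k|)$. For $0<\varepsilon<1$ let $X_\varepsilon(S,\kappa)\subset\Conf_S(\R^n)$ be the open set defined by
\begin{equation}\label{ineq}
t_b^i-t_a^i<\varepsilon\|x_b-x_a\|\qquad\text{whenever }a\neq b\text{ and }a\not<_ib .
\end{equation}
The same inequalities on the directions $\theta_{ab}$ define an open set $\FM_\varepsilon(S,\kappa)\subset\FM(S)$. These open sets are closed under composition. On $X_\varepsilon(S,\kappa)$ we have $z_a\neq z_b$ for all $\kappa$-incomparable pairs.

\subsubsection{\bf Lemma}\label{thick}
{\em For $\kappa\in\sP(S)$ and $0<\varepsilon<1$, the following maps are weak equivalences:
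$$\FM(S,\kappa)\longrightarrow\FM_\varepsilon(S,\kappa)\longleftarrow X_\varepsilon(S,\kappa)\stackrel{z}{\longrightarrow}\Conf_\kappa .$$}

\begin{proof}
The middle map is, up to translations and dilations, the inclusion of the interior of a manifold with corners.

The last map is the projection of an open subset of a product, hence a microfibration. By \cite[Lemma 2.2]{We} it is a weak equivalence if its fibres are weakly contractible. Let $F$ be the fibre over $z$. Let $F'\supset F$ be the set obtained by imposing conditions only on the pairs with $z_a=z_b$. The maps $t\mapsto\lambda t$, $0<\lambda\leq1$, preserve $F$ and $F'$, and for small $\lambda$ they carry any given compact subset of $F'$ into $F$. So $F$ is weakly equivalent to $F'=\prod_BF_B$. Here $B$ runs over the classes of points with equal $z$, and $F_B\subset\Conf_B(\R^k)$ is defined by (\ref{ineq}).

We show by induction on $|B|$ that $F_B$ is weakly contractible for every subset $B$ with no $\kappa$-incomparable pair. This is clear if $|B|=1$. Otherwise write $\kappa=\kappa(x)$, and look at $x$ at the scale of the smallest cluster containing $B$. Two elements of $B$ have different positions at this scale. They are comparable, so they have different $i$-th heights for some $i$. Cutting between these heights gives a decomposition $B=B'\sqcup B''$ into non-empty parts with $B'<_iB''$.

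Now translate $B''$ upwards in the $i$-th direction. Let $a\in B'$, $b\in B''$ and $y=t_b-t_a$. If $y^i<0$, then $|y^i|<\varepsilon\|y\|$ by (\ref{ineq}). So $\|y\|$ never decreases during the translation, and $F_B$ is preserved. A long translation carries any given compact subset of $F_{B'}\times F_{B''}$ into $F_B$. Hence $F_B$ is weakly equivalent to $F_{B'}\times F_{B''}$, which completes the induction.

It follows that the inclusions between the spaces $\FM_\varepsilon(S,\kappa)$ for different $\varepsilon$ are weak equivalences. These spaces are the sublevel sets $\{g<\varepsilon\}$ of a continuous semialgebraic function on $\FM(S)$, and $\FM(S,\kappa)=\{g\leq0\}$. So the first map is an equivalence for small $\varepsilon$, and hence for all $\varepsilon$.
\end{proof}

\subsection{Regularized integration}
Fix $\varepsilon=1/2$, and let $\mathbb B$ be the closed unit ball of $\|\cdot\|$. For $|S|\geq2$ let $D(S,\kappa)$ be the space of families of balls $c_a+r_a\mathbb B$ in the interior of $\mathbb B$, such that any choice of one point from each ball lies in $X_\varepsilon(S,\kappa)$. These spaces are open in Euclidean space and closed under insertion of balls. Taking centres gives a weak equivalence $D(S,\kappa)\to X_\varepsilon(S,\kappa)$.

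Let $\cW$ be the following Boardman--Vogt resolution of the smooth chains on $D$. The complex $\cW(S,\kappa)$ is spanned by rooted trees with leaves $S$, whose vertices have arity at least $2$. Each vertex $u$ is decorated by a non-degenerate smooth simplex in some $D(S_u,\kappa_u)$, and the substitution of the $\kappa_u$ must be $\leq\kappa$. Each internal edge $e$ is either {\em frozen}, with $\lambda_e=0$, or {\em free}, with a parameter $\lambda_e\in[0,1]$. Such a tree is a cell $P$, the product of its simplices and intervals. The differential is the boundary, and the face $\lambda_e=1$ is identified with the composition along $e$. Trees are composed by grafting with a frozen edge.

An interval modulo its end $\lambda_e=1$ is acyclic. Filtering by the number of edges, we see that the trees with one vertex span a quasi-isomorphic subcomplex of $\cW(S,\kappa)$.

A point of a cell with all $\lambda_e>0$ gives a configuration: insert the balls into one another, shrink by the extra factor $\lambda_e$ at each edge, and take the centres. This extends continuously to a map from any cell to $\FM_\varepsilon(S,\kappa)$, and grafting becomes composition \cite{Sa}. Triangulating the cells by shuffles gives a morphism $\cW\to C_*(\FM_\varepsilon)$, which is a quasi-isomorphism by Lemma \ref{thick}. It remains to construct a quasi-isomorphism $I:\cW\to\cH$.

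\smallskip

{\em Step 1: the forms.} Let $P$ be a cell whose edges are all free. For an edge $e$, let $r_e$ be the radius of the ball into which the part of the tree above $e$ is inserted. Let $e^-$ be the next edge towards the root. Define
$$u_e=u_{e^-}-\log(\lambda_er_e),$$
with $u_{e^-}=0$ if there is no such edge. Let $a,b$ be $\kappa$-incomparable, and suppose that their paths to the root meet at the upper end of $e$. Then $z_a-z_b=\exp(-u_e)f_{ab}$, where $f_{ab}$ is smooth and nowhere zero on the compact cell $P$. If the paths meet at the root vertex, the factor $\exp(-u_e)$ is absent. So any polynomial $\omega$ in the $\omega_{ab}$ of degree $\dim P$ pulls back to
$$g\cdot vol\wedge\textstyle\bigwedge_e d\log\lambda_e ,$$
where $g$ is smooth on $P$ and $vol$ is the volume form of the simplices.

Choose numbers $L_e$ whose gaps $L_e-L_{e^-}$ lie in $[N,CN]$, where $C>1$ is any constant and $N\to\infty$. Again $L_{e^-}=0$ if there is no edge $e^-$. The truncated cell $P_L=\{u_e\leq L_e\text{ for all }e\}$ is the compact manifold with corners given by $u_{e^-}-\log r_e\leq u_e\leq L_e$.

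\smallskip

{\em Step 2: asymptotics.} We claim that $\int_{P_L}\omega$ equals a polynomial in $L$, up to an error exponentially small in $N$. Expand $g$ successively in the variables $\lambda_e$ to get $g=\sum_Fg_F\prod_{e\in F}\lambda_e$. Here $F$ runs over sets of edges, and $g_F$ is smooth and independent of the $\lambda_e$ with $e\notin F$.

Consider the term of $F$. The volume of $P_L$ in the coordinates $u_e$ grows polynomially. So the region where $\lambda_e<\exp(-N/2)$ for some $e\in F$ contributes an exponentially small amount. In the remaining region, the inequality $u_e\leq L_e$ for $e\in F$ follows from the one for $e^-$. The integral over the $u_e$ with $e\notin F$ is then an iterated integral of $1$ over the intervals above. It is a polynomial in $L$, in the $\log r_e$, and in the $\log\lambda_e$ with $e\in F$. The remaining integral converges when it is extended to $\lambda_e\in(0,1]$, and this extension has an exponentially small error. The claim follows.

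Define $I(P)(\omega)$ to be the constant term of this polynomial. Extend $I$ to cells with frozen edges by requiring that it respect composition.

\smallskip

{\em Step 3: Stokes' formula.} Let $\omega$ have degree $\dim P-1$. It is closed, so $\int_{\partial P_L}\omega=0$. The faces of the simplices give the truncated integrals over the corresponding faces of $P$. So does a face $\lambda_e=1$, because there the inequality $u_e\leq L_e$ holds automatically and the other $u_{e'}$ are those of the contracted tree.

Consider a face $u_e=L_e$. It is the product of the truncated cells of the trees below and above $e$. The cutoffs are $L_{e'}$ for the lower tree and $L_{e'}-L_e$ for the upper one. If $a$ and $b$ both lie above $e$, then $\omega_{ab}$ restricts exactly to the form of the upper tree, since $du_e=0$. Otherwise it restricts to $\omega_{\bar a\bar b}$ up to $O(\lambda_e)$, and $\lambda_e$ is exponentially small on this face. So, up to an exponentially small error, this face gives the product of the two truncated integrals, applied to the cocomposition of $\omega$. Its constant term is the value of $I$ on the cell in which $e$ is frozen.

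Taking constant terms gives $I(\partial P)=0$. Thus $I$ is a morphism of ordered operads. On trees with one vertex it is ordinary integration of forms. So it is a quasi-isomorphism, by Lemma \ref{thick} and Brieskorn's theorem. All our maps preserve the augmentations, and Theorem \ref{formal} is proved. \hfill$\square$

\subsection{Weights}\label{weights}
Give $\cH$ a second grading, the {\em weight}, equal to the dimension. Choose a weight graded quasi-free resolution $\cE'\to\cH$. By Theorem \ref{formal} and cofibrancy, there is a quasi-isomorphism $\cE'\to C_*(\FM)$ compatible with the augmentations. We use this resolution from now on. Then $\cC$ and $\cE$ are weight graded, their differentials and (co)compositions preserve the weight, and $\mu$ is supported in weight zero.

\bigskip
{\Large\section{\bf Deformation complexes and the formality theorem}}

\subsection{Generators and configuration spaces}
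For a downward closed set $Z\subset\sP(S)$, let $\cC(S,Z)$ be spanned by the elements with types in $Z$. Let $\FM(S,Z)$ be the set of points with types in $Z$.

\subsubsection{\bf Lemma}\label{gen}
{\em Let $|S|\geq2$. After a shift of dimension by one, the induced map
$$\cC(S)/\cC(S,Z)\longrightarrow C_*\big(\FM(S),\ \partial\FM(S)\cup\FM(S,Z)\big)$$
is a quasi-isomorphism. The map $\cE(S)\to C_*(\FM(S))$ obtained by forgetting the types is also a quasi-isomorphism.}

\begin{proof}
Write $\gr_\kappa$ for the subquotient of type exactly $\kappa$. All our spaces are semialgebraic, so relative homology is the Borel--Moore homology of the complement. By induction on $\kappa$ and the five lemma, $H(\gr_\kappa\cE(S))$ maps isomorphically to the Borel--Moore homology of the set of points of type exactly $\kappa$. This gives the second statement.

Filter $\gr_\kappa\cE(S)$ by the number of vertices of a tree, and filter $\FM(S)$ by the codimension of strata. Both associated graded objects are sums over trees. A tree contributes only if $\kappa$ is a substitution of types $\kappa_u$ along it, and these types are then unique. Its contributions are $\bigotimes_u\gr_{\kappa_u}\cC(S_u)$, suitably shifted, and the Borel--Moore homology of $\prod_uC_{S_u}^{\kappa_u}$. Here $C_S^\kappa\subset C_S$ is the set of configurations of type exactly $\kappa$.

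By induction on $|S|$ and the K\"unneth formula, the map is an isomorphism in homology for every tree with more than one vertex. Hence it is one for the remaining tree, that is, $\gr_\kappa\cC(S)$ computes the Borel--Moore homology of $C_S^\kappa$. Adding the types $\kappa\notin Z$ one at a time gives the first statement.
\end{proof}

\subsection{A local computation}
Let $H$ be a non-empty finite set, and let $\cU$ be an upward closed set of $k$-orders on $H$. Let $M(S,\kappa)$ be spanned by the surjections $f:H\to S$ with $f^*\kappa\in\cU$. This is a right $\Com$-module: inserting a product at $s$ sends $f$ to the sum of its surjective lifts to $S\circ_sS'$.

Define $K(H,\cU)$ like $\Def$, with $M$ in place of $\cO$. Its differential is $d_\cC$ plus the right action of $\mu$. Let
$$R_\cU\subset(\R^n)^H/\R^n$$
be the open cone of points whose heights define a $k$-order belonging to $\cU$.

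\subsubsection{\bf Lemma}\label{local}
{\em There is an isomorphism $H^*(K(H,\cU))\cong H_c^*(R_\cU)$, natural in $\cU$ and in bijections of $H$.}

\begin{proof}
Let $\Sigma$ be the sphere of $(\R^n)^H/\R^n$, and let $\Sigma'\subset\Sigma$ be the complement of $R_\cU$. A surjection $f:H\to S$ with $|S|\geq2$ gives a map $f_*:\FM(S)\to\Sigma$, which collapses the infinitesimal clusters and places $h$ at the point $f(h)$. For $\xi\in C^*(\Sigma,\Sigma')$ put
$$\Phi_\xi(c)=\sum_f\xi(f_*c)\,f,\qquad c\in C_*(\FM(S)).$$
If $f^*\kappa\notin\cU$, then $f_*$ maps $\FM(S,\kappa)$ into $\Sigma'$. So $\Phi_\xi$ respects types.

On a boundary face $\FM(S)\times\FM(S')$ the map $f_*$ factors through the first factor. Therefore $\Phi_\xi(c\circ_sc')$ is obtained from $\Phi_\xi(c)$ by inserting the augmentation of $c'$. It follows that restricting $\Phi_\xi$ to the generators of $\cE$ gives a chain map, of degree one, from $C^*(\Sigma,\Sigma')$ to the part of $K(H,\cU)$ of arity at least $2$.

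Filter the source by the number of distinct points, and the target by arity. Both associated graded complexes are sums over partitions $\pi$ of $H$. The summand of $\pi$ in the source computes $H_c^*(C_\pi\cap R_\cU)$. By Lemma \ref{gen} the map is a quasi-isomorphism on each summand.

Finally, the arity one part of $K(H,\cU)$ is $\C$ if $0\in R_\cU$, and is zero otherwise. In the first case its differential corresponds to the constant cochain on $\Sigma$. So $K(H,\cU)$ is quasi-isomorphic to the complex obtained by splitting the cone $R_\cU$ into its vertex and the rest, and this complex computes $H_c^*(R_\cU)$.
\end{proof}

\subsection{The Hochschild--Kostant--Rosenberg theorem with branes}

\subsubsection{\bf Theorem}\label{HKR}
{\em There are isomorphisms of graded Lie algebras
$$H(\Def(\cG),\partial)\cong\fH,\qquad H(\Def(\End_A),\partial)\cong\fh_V .$$
They are compatible with evaluation of graphs and with substitutions into vertices. The class of a graph with $a$ inputs is represented by a cochain supported on the part of $\cC$ of weight $a-1$.}

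\begin{proof}
{\em The cohomology.} Filter both complexes by the number $a$ of input legs, or of input factors from $V$. The filtration is complete. In $[\mu,\phi]$, the terms which insert $\phi$ into a product raise $a$, and the terms which insert a product into $\phi$ preserve it. So the associated graded consists of the $\bS_H$-invariants in a product of complexes $K(H,\cU)$, with $|H|=a$, tensored with graphs or linear maps.

For a multi-oriented graph $\Gamma$ we have $\cU=\{\kappa\geq\rho_\Gamma\}$. The cone $R_\cU$ is open and convex. It is non-empty, since one can place the inputs with $\epsilon_i=-$ above those with $\epsilon_i=+$, for each $i$.

For $\End_A$, decompose $\Hom(V^{\ot H},A)$ according to the colours of the inputs and the set of colours occurring in the output. The cone $R_\cU$ is a product of $\C^H/\C$ and one factor for each $i$. If both signs $\epsilon_i$ occur in the output, this factor is the whole space $\R^H/\R$. Suppose that only $-$ occurs; the other case is symmetric. Let $H^\pm$ be the set of inputs with $\epsilon_i=\pm$. The condition is that no element of $H^+$ is highest. The factor is therefore the whole space if $H^+=\emptyset$, and it is empty if $H^-=\emptyset$. Otherwise it is $\{\max_{H^+}t^i<\max_{H^-}t^i\}$, the region above the graph of a continuous function. Thus $R_\cU$ is empty exactly for the components excluded from $\fh_V$.

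Every non-empty $R_\cU$ is homeomorphic to $\R^{n(a-1)}$. By Lemma \ref{local} it contributes one class, supported in dimension $n(a-1)$ of $\cC$, on which $\bS_H$ acts by $sgn^{\ot n}$. So the first pages are $\fH$ and $\fh_V$. The differential $\partial$ raises the supporting dimension by one. As $n\geq2$, the spectral sequences degenerate. Only one value of $a$ contributes in each dimension, so we get canonical isomorphisms once a generator of each $H_c^{n(a-1)}$ is chosen. Evaluation and substitution preserve $a$, so they are compatible with these isomorphisms.

{\em The bracket.} Forget the types, and embed $\cG$ in $\cG^{all}$ and $\End_A$ in the full endomorphism operad. The computation above applies to the larger operads, with $\cU$ the set of all $k$-orders. The embeddings are injective on cohomology, since extension by zero is an isomorphism on $H_c^{n(a-1)}$. So we may compute the bracket without types.

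By Lemma \ref{gen} and the formality of the little disks operad \cite{Ko2,LV}, the ordinary operad $\cE$ has a quasi-isomorphism to the $n$-Poisson operad $e_n$. Hence $\cC$ is connected to the Koszul dual cooperad $e_n^\vee$ by quasi-isomorphisms of cooperads compatible with $\mu$. The top dimension of $e_n^\vee(a)$ is $n(a-1)$, and it is spanned by the element $\ell_a$ corresponding to the $a$-th $L_\infty$ bracket. For this cooperad our classes are represented by the cochains sending $\ell_a$ to a multiderivation. These form a Lie subalgebra, with the Schouten bracket \cite{CW}. We normalize the generators of $H_c^{n(a-1)}$ by the $\ell_a$. Our isomorphisms then preserve brackets.

{\em The weight.} The complex $K(H,\cU)$ is a product over the weights of $\cC$. By naturality in $\cU$, its class has the weight $w_a$ of $\ell_a\in H(\cC(a))$. The cocomposition of $\ell_a$ contains $\ell_{a-1}\ot\ell_2$ with a non-zero coefficient, so $w_a=(a-1)w_2$.

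The class $\ell_2$ is the class of dimension $n-1$ in $H(\cE(2))=H_*(S^{n-1})$. Now $\cH(2,\kappa)$ has only weights $0$ and $1$, and its weight zero part is $\C$ for every $\kappa$. By induction on $\kappa$, the weight zero part of $\gr_\kappa\cE(2)$ is acyclic unless $\kappa$ is the trivial order. So the weight zero homology of $\cE(2)$ lies in dimension zero, and weights other than $0$ and $1$ are acyclic. Hence $w_2=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Call an element of $\Def(\cG)$ {\em homogeneous} if, for every $w$, it sends the weight $w$ part of $\cC$ to graphs of weight $w$. The homogeneous elements form a Lie subalgebra stable under $\partial$ and $\delta$, and a direct factor of the complex.

By Theorem \ref{HKR}, its $\partial$-cohomology consists of the graphs with $\mathrm{wt}(\Gamma)=a-1$. By (\ref{deg}) these are the graphs with $\chi=1$, and their degree equals their number of vertices. Therefore
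\begin{equation}\label{pure}
\text{the homogeneous cohomology with $m$ vertices is concentrated in degree $m$.}
\end{equation}

Choose a homogeneous cocycle $U_1$ representing $\Theta$. Suppose that homogeneous $U_1,\ldots,U_{m-1}$ solve (\ref{UMC}) in all orders below $m$. The next equation is
$$\partial U_m=-\delta U_{m-1}-\tfrac12\sum_{i+j=m}[U_i,U_j].$$
By the lower equations and the Jacobi identity, its right side is a $\partial$-cocycle. It is homogeneous, of degree $2$, with $m$ vertices. For $m=2$ its class is $-\delta\Theta-\frac12[\Theta,\Theta]$, which vanishes by (\ref{MC}). For $m\geq3$ its class vanishes by (\ref{pure}). So a homogeneous $U_m$ exists, and we obtain a universal quantization.

Now let $U$ be any universal quantization. Decorate the vertices of the graphs in $U_m$ by $m$ elements of $\fh_V$, symmetrically. On given arguments from $A$, only finitely many graphs contribute. By Lemma \ref{lemG} we get an element of $\Def(\End_A)$. Under this evaluation $\delta$ becomes the Schouten bracket, so (\ref{UMC}) becomes the equation of an $L_\infty$ morphism. Its linear part induces the isomorphism of Theorem \ref{HKR}, because $[U_1]=\Theta$. The last assertion of the theorem is the invariance of Maurer--Cartan moduli over $\hbar\C[[\hbar]]$ under $L_\infty$ quasi-isomorphisms \cite{Ko1}. \hfill$\square$

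\bigskip
{\Large\section{\bf Action of the Grothendieck--Teichm\"uller group on universal quantizations}}

\subsection{Automorphisms of the prop}
Give $\fH$ the differential $D=\delta+[\Theta,-]$. The subscript $\geq1$ will denote the part with at least one vertex.

The legs of a graph $\gamma\in\fH_{\geq1}$ are those of a balanced corolla, because $\gamma$ has no wheels, sources or sinks. Substituting $\gamma$ for this corolla defines a derivation $\hat\gamma$ of the prop, of degree $|\gamma|-1$, with $\hat\gamma\Theta=\gamma$. Up to sign, $[\delta,\hat\gamma]=\widehat{D\gamma}$. By Lemma \ref{lemG} these derivations act on $\cG$, and hence on $\Def(\cG)$, where they commute with $\partial$.

Let $\mathfrak z$ consist of the $D$-cocycles of degree $1$ whose graphs have at least two vertices, and let $\mathfrak b=D(\fH_{\geq1}^0)$. Under the commutator of derivations, $\mathfrak z$ is a pronilpotent Lie algebra with ideal $\mathfrak b$. The group $\exp\mathfrak z$ acts on universal quantizations.

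\subsubsection{\bf Proposition}\label{torsor}
{\em This action induces a free and transitive action of $\exp(\mathfrak z/\mathfrak b)$ on homotopy classes.}

\begin{proof}
Suppose that $U$ and $U'$ agree in all orders below $m$. Then $U'_m-U_m$ is a $\partial$-cocycle. Let $\gamma\in\fH$ be its class. If $m=1$, then $\gamma=0$. If $m\geq2$, comparing (\ref{UMC}) for $U$ and $U'$ in order $m+1$ gives $D\gamma=0$, so $\gamma\in\mathfrak z$. Replacing $U$ by $\exp(\hat\gamma)U$ changes $U_m$ by $\hat\gamma U_1$, whose class is $\gamma$. The difference is then $\partial$-exact, and a gauge transformation with $m$ vertices removes it. This process converges, which proves transitivity.

To compute the stabilizer of $U$, put $d_U=\partial+\delta+[U,-]$. Applying $\hat\gamma$ to (\ref{UMC}) shows that, up to sign,
$$(\fH_{\geq1},D)\longrightarrow(\Def(\cG)_{\geq1},d_U),\qquad\gamma\longmapsto\hat\gamma U,$$
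is a chain map. On the associated graded by the number of vertices it is $\gamma\mapsto\hat\gamma U_1$. So it is a quasi-isomorphism, by Theorem \ref{HKR}.

The group $\exp(\mathfrak z\ltimes\Def(\cG)_{\geq1}^0)$ acts by prounipotent affine transformations. Hence the stabilizer of $U$ is the exponential of the Lie algebra $\{(\gamma,\lambda):\hat\gamma U=d_U\lambda\}$. By the quasi-isomorphism, the image of this Lie algebra in $\mathfrak z$ is exactly $\mathfrak b$.
\end{proof}

\subsection{Multi-oriented graph complexes}
Write $\GC=\GC_d^{(d-2)\text{-or}}$. This is the dg Lie algebra of connected graphs without legs, with vertices of valency at least $2$, and with $k+1$ directions on each edge, none of which has a wheel. Its vertices need not be balanced. A graph has degree $d(v-1)+(1-d)e$.

Attaching legs in all ways which make the vertices balanced gives a map $F:\GC\to\fH[1]$. It is a morphism of dg Lie algebras to the derivations of the prop \cite[\S 5.2]{Me}. The next statement is due to Merkulov and Willwacher \cite{MW1} for $k=0$. For general $k$ it is reported in \cite{Me} as a result of A.~Andersson. We include a short proof.

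\subsubsection{\bf Proposition}\label{graphs}
{\em The map $F$ is a quasi-isomorphism onto the subcomplex of $(\fH,D)[1]$ spanned by the connected graphs of positive loop order.}

\begin{proof}
The {\em core} of a graph is what remains after removing the legs and then repeatedly removing univalent vertices. Filter by the number of core vertices. By (\ref{deg}) the filtration is finite in each degree and loop order. For a fixed core, the associated graded is the space of invariants in a tensor product of complexes $T_\alpha$, one for each core vertex. Here $\alpha$ is the set of core half-edges at the vertex, and $T_\alpha$ is the complex of trees and legs hanging from it.

Describe a half-edge by its sign vector $\tau\in\{\pm\}^{k+1}$, which records whether it is outgoing or incoming in each direction. Define an operad $\cQ$ coloured by sign vectors as follows. There is one operation from a family $\beta$ to $\tau$ if each coordinate of $\tau$ is matched by some member of $\beta$, and there is none otherwise. This says precisely that a hanging vertex is balanced. Let $N_\alpha$ be the right $\cQ$-module with one element for each $\beta$ such that $\alpha\cup\beta$ is balanced. Let $Y$ be the $\cQ$-algebra equal to $\C$ in every colour.

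The differential dual to that of $T_\alpha$ contracts an edge, or replaces an outermost hanging vertex by a leg. So the dual of $T_\alpha$ is the unnormalized two-sided bar construction of $N_\alpha$, $\cQ$ and $Y$. It computes the homology of $N_\alpha\circ_\cQ\tilde Y$ for any quasi-free resolution $\tilde Y$ of $Y$ \cite{Fr}.

Fix $\tau$. Let $\tilde Y$ be freely generated by $x,\xi$ of colour $\tau$ and $y,\eta$ of colour $-\tau$, where $x,y$ have degree $0$ and
$$d\xi=x-xy,\qquad d\eta=y-xy .$$
Consider the Koszul complex $R=\C[x,y,\xi,\eta]$ and its ideals $J_+=(x,\xi)$ and $J_-=(y,\eta)$. The homology of $R$ is the algebra of functions on the two points $(0,0)$ and $(1,1)$. Both $R/J_+$ and $R/J_-$ have homology $\C$. So evaluation at $(1,1)$ is a quasi-isomorphism on $J_+$, $J_-$ and $J_++J_-$, and therefore also on $J_+\cap J_-$.

Each colour of $\tilde Y$ is one of $J_+$, $J_-$, $J_+\cap J_-$. Hence $\tilde Y\to Y$ is a resolution. The complex $N_\alpha\circ_\cQ\tilde Y$ is $R$ if $\alpha$ is balanced, and one of the same three ideals otherwise. So $H(T_\alpha)$ has the following basis:
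\begin{itemize}
\item a {\em black} vertex, which stands for the sum over all ways of attaching legs;
\item if $\alpha$ is balanced, also a {\em white} vertex, which has no legs.
\end{itemize}
The next differential splits a vertex into two vertices of the same kind. The map $F$ is the inclusion of the graphs whose vertices are all black.

Call a bivalent balanced vertex {\em passing}, and filter by the number of other vertices. Each edge between non-passing vertices carries a string of black and white passing vertices. These strings form the standard complex computing $\mathrm{Ext}_{\C\times\C}$ between the two simple modules given by the ends of the edge. This complex is acyclic if one end is black and the other white. So only the graphs with a single kind of vertex survive. They cannot be white, because a graph without legs or wheels has a source. The same computation for black graphs alone gives the same page, so $F$ is a quasi-isomorphism.
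\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
We use two known facts. First, the cohomology of $\GC$ is isomorphic, in each degree and loop order, to that of Kontsevich's complex $\GC_2$ of connected graphs with at least bivalent vertices \cite{W2,Z}. Second, the latter vanishes in degrees below $-1$, and equals $\grt_1$ in degree $0$ \cite{W1}.

Regrade $\fH$ by $v+n\chi=|\Gamma|_\fH+n$, which is additive under disjoint unions. The differential $D$ is a derivation of the disjoint union. So $H(\fH,D)$ is the completed symmetric algebra, without unit, on the cohomology of connected graphs and strands.

Strands and trees have new degree $v+n\geq n$. By Proposition \ref{graphs}, the other connected classes come from $H^j(\GC)$ and have new degree $j+n+1\geq n$. Hence products of classes have new degree at least $2n>n+1$.

The differential raises the number of vertices by exactly one. So $\mathfrak z/\mathfrak b$ is the part of $H(\fH,D)$ of new degree $n+1$ with at least two vertices. We have just seen that it contains no products. It contains no trees either, since a tree of this degree has one vertex. Therefore $F$ induces an isomorphism of Lie algebras
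$$H^0\big(\GC_d^{(d-2)\text{-or}}\big)\cong\mathfrak z/\mathfrak b .$$
Universal quantizations exist by Theorem \ref{thmA}, and Proposition \ref{torsor} completes the proof. \hfill$\square$

\end{document}
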